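\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Polynomial bounds for the number of popular primes and of primes on the convex hull of the prime number graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A prime is called popular if, for some $X$, no other prime occurs more often as the largest prime factor of the integers in $[2,X]$.
We show that the number of popular primes up to $x$ lies between $x^{7/62-\eps}$ and $x^{117/124+\eps}$ for large $x$.
The published lower bound is of polylogarithmic size, and the published upper bound only excludes a positive proportion of the primes.
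The same two bounds are obtained for the primes on the greatest convex minorant of the points $(n,p_n)$, and for those on the least concave majorant of the points $(n,\log p_n)$.
The numerical exponents use the recently established zero-free half-plane $\re s>7/8$ of the Riemann zeta function.
Any zero-free half-plane $\re s>\Theta$ with $\Theta<1$ gives bounds of the same type.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Primes that are singled out by an extremal property have been studied through convex hulls since the 1970s.
Pomerance~\cite{pomerance} considered the points $(n,p_n)$ and $(n,\log p_n)$, where $p_n$ is the $n$th prime.
From the vertices of their hulls he deduced that infinitely many $n$ satisfy $2p_n<p_{n-i}+p_{n+i}$ for all $0<i<n$, and that infinitely many $n$ satisfy $p_n^2>p_{n-i}p_{n+i}$ for all $0<i<n$.
The primes at these vertices are known as convex and log-convex primes.
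A less explicit extremal problem concerns the mode of the largest prime factor of the integers in $[2,X]$.
Its order of magnitude was found by De Koninck~\cite{dekoninck} and an asymptotic formula was given by McNew~\cite{mcnew17}, who called a prime popular if it is the mode for some $X$.

The size of these sets is poorly understood.
For the number of popular primes up to $x$, McNew~\cite{mcnew17} obtained a lower bound of polylogarithmic size, and he proved that a positive proportion of the primes are not popular.
We know of no better bounds in the literature.
For convex primes, computations~\cite{mcnew18,tutaj} suggest growth like a power of $x$.
McNew~\cite{mcnew18} proved the upper bound $O((x/\log x)^{2/3})$ and the lower bound $\exp((\log x)^{3/5-o(1)})$, as well as the lower bound $x^{1/4-o(1)}$ under the Riemann hypothesis.
His lower bounds rest on the error term in the prime number theorem.
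With the zero-free half-plane $\re s>7/8$ of~\cite{openai}, the same argument yields $x^{1/16-o(1)}$.
His upper bound counts the vertices of a convex lattice polygon.
It does not apply to log-convex or popular primes, for which many collinear points may qualify.

We prove that the number of popular primes is bounded below by a positive power of $x$, and bounded above by a power of $x$ with exponent less than one.
The same is proved for log-convex primes.
For convex primes we raise the exponent $1/16$ to $7/62$.
The exact exponents remain open.

In each case we regard the extremal prime as the location of the maximum of a one-parameter family of functions, and we measure the set of parameters for which this location falls in a given short window.
Passing in this way between the slope of a hull and the location of a maximum is the inverse process method of Groeneboom~\cite{groeneboom}.
The length of the window balances a quadratic drift against a local fluctuation, as in the cube root theory of Kim and Pollard~\cite{kimpollard}.
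This lets us use the fluctuation of the primes in mean square, instead of the global error term.
For popular primes there is a further obstacle.
The usual asymptotic formulas for smooth numbers have a relative error of logarithmic size in the relevant range, whereas we need to save a power of $x$.
We avoid it by approximating the number of smooth integers very precisely by a contour integral.
Only the \emph{derivative} of the resulting slope with respect to the parameter has to be evaluated, and for this a leading term suffices.

Section~\ref{sec:def} contains the definitions and the assumptions on the zeros of $\zeta$, and Section~\ref{sec:main} states the results.
The extremal primes are localized in Section~\ref{sec:loc}.
In Section~\ref{sec:tangent} we prove general counting bounds for primes at which $\pi$ has an approximate tangent.
Section~\ref{sec:expansion} shows that popular primes are of this kind, and the proofs are completed in Section~\ref{sec:proofs}.

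\section{Definitions and assumptions}
\label{sec:def}

The letters $p,q,r$ denote primes, and $\pi,\vartheta,\psi,\Lambda$ have their usual meaning.
We write $\|t\|$ for the distance from $t$ to the nearest integer.
Let $\rho=\beta+i\gamma$ run through the nontrivial zeros of $\zeta$, with multiplicity, and let $N(\sigma,V)$ be the number of those with $\beta\geq\sigma$ and $|\gamma|\leq V$.
We call $\kappa\in(0,1/3]$ \emph{admissible} if the following conditions hold.
\begin{description}
\item[(A1)] There is a $\Theta\in[1/2,1)$ such that $\zeta(s)\neq0$ for $\re s>\Theta$.
\item[(A2)] For each $\sigma\in[1/2,\Theta]$ there is an $a(\sigma)\in[0,1]$ such that $N(\sigma,V)\ll_{\sigma,\eps}V^{a(\sigma)+\eps}$ for every $\eps>0$, and
\[
\kappa\,(2+a(\sigma))\leq 2(1-\sigma).
\]
\end{description}
Implied constants may depend on $\eps$, $\kappa$ and the data in (A1) and (A2).

\begin{lemma}
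\label{lem:adm}
If (A1) holds, then $\kappa=2(1-\Theta)/3$ is admissible.
If (A1) holds with $\Theta=7/8$, then $\kappa=7/62$ is admissible.
\end{lemma}

\begin{proof}
Since $N(\sigma,V)\ll V\log V$, one can always take $a(\sigma)=1$, which gives the first statement.
For the second, take $a(\sigma)=1$ when $\sigma<4/5$, and note that $21/62<2/5$.
For $4/5\leq\sigma\leq1$ we have Ivi\'c's estimate
\[
N(\sigma,V)\ll V^{3(1-\sigma)/(2\sigma)+\eps},
\]
see~\cite[Chapter~11]{ivic}.
With this value of $a(\sigma)$, the inequality in (A2) reads
\[
\frac1{1-\sigma}+\frac3{4\sigma}\leq\frac1\kappa.
\]
The left side increases on $[4/5,7/8]$ and equals $62/7$ at $\sigma=7/8$.
\end{proof}

The preprint~\cite{openai} proves that $\zeta(s)\neq0$ for $\re s>7/8$.
We use this result only to obtain the numerical exponents in Corollary~\ref{cor:num}.
We also use Ingham's theorem~\cite{ingham} that $p_{n+1}-p_n\ll p_n^{5/8+\eps}$, and standard facts on the prime number theorem, Perron's formula and the explicit formula, for which we refer to~\cite{mv}.

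\subsection{Popular primes}

Let $\Psi(z,y)$ be the number of positive integers $n\leq z$ without prime factors larger than $y$.
The number of integers in $[2,X]$ with largest prime factor $p$ is
\[
F(X,p)=\Psi(X/p,p).
\]
The prime $p$ is \emph{popular on $[2,X]$} if $F(X,p)\geq F(X,q)$ for all $q$.
It is \emph{popular} if this holds for some $X\geq2$.
We denote the number of popular primes up to $x$ by $\mathcal{P}(x)$.

\subsection{Convex and log-convex primes}

The point $(n,p_n)$ lies on the greatest convex minorant of the points $(k,p_k)$ if and only if $p_n$ maximizes
\begin{equation}
\label{eq:convex}
p\mapsto\pi(p)-mp
\end{equation}
for some $m>0$.
If the point is a vertex of the minorant, then $p_n$ is a \emph{convex prime}.
Likewise, $(n,\log p_n)$ lies on the least concave majorant of the points $(k,\log p_k)$ if and only if $p_n$ maximizes
\begin{equation}
\label{eq:logconvex}
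p\mapsto b\log p-\pi(p)
\end{equation}
for some $b>0$.
If the point is a vertex of the majorant, then $p_n$ is a \emph{log-convex prime}.
For each $m$ or $b$ there are finitely many maximizers, and the largest one gives a vertex.

\section{Main results}
\label{sec:main}

The first theorem gives polynomial bounds for the popular primes.

\begin{theorem}
\label{thm:popular}
Let $\kappa$ be admissible. Then, for every $\eps>0$,
\[
x^{\kappa-\eps}\ll\mathcal{P}(x)\ll x^{1-\kappa/2+\eps}.
\]
\end{theorem}

The lower bound remains valid if only one popular prime is retained for each interval $[2,X]$, however ties are broken.
The next theorem is the counterpart for the two hulls.

\begin{theorem}
\label{thm:hull}
Let $\kappa$ be admissible and let $\eps>0$.
\begin{enumerate}[(i)]
\item For large $x$, the interval $[x,2x)$ contains $\gg x^{\kappa-\eps}$ convex primes and $\gg x^{\kappa-\eps}$ log-convex primes.
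\item The number of primes up to $x$ that maximize~\eqref{eq:convex} for some $m>0$, or maximize~\eqref{eq:logconvex} for some $b>0$, is $\ll x^{1-\kappa/2+\eps}$.
\end{enumerate}
\end{theorem}

Part (ii) includes the primes in the interior of the edges.
For the convex primes alone, the upper bound in~\cite{mcnew18} is stronger.
Lemma~\ref{lem:adm} and~\cite{openai} now give the following.

\begin{corollary}
\label{cor:num}
For every $\eps>0$,
\[
x^{7/62-\eps}\ll\mathcal{P}(x)\ll x^{117/124+\eps},
\]
and the same bounds hold for the number of log-convex primes up to $x$.
There are $\gg x^{7/62-\eps}$ convex primes up to $x$.
\end{corollary}

In particular, each of the two systems of inequalities of Pomerance holds for $\gg x^{7/62-\eps}$ primes $p_n\leq x$.
Any improvement of the half-plane, such as the one in~\cite{liu}, improves the exponents through (A2).
Under the Riemann hypothesis $\kappa=1/3$ is admissible, so that $x^{1/3-\eps}\ll\mathcal{P}(x)\ll x^{5/6+\eps}$.

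\section{Localization}
\label{sec:loc}

From here on $Y$ is large and $\ell=\log Y$.
The symbols $o(1)$ and $\sim$ refer to $Y\to\infty$, unless stated otherwise, and they are uniform in the other variables.
Define
\begin{equation}
\label{eq:J}
J=\Big[\frac{\ell^2}{2\log\ell},\frac{2\ell^2}{\log\ell}\Big].
\end{equation}
The first lemma is a weak form of the results in~\cite{dekoninck,mcnew17}.
We include the short proof.

\begin{lemma}
\label{lem:locpop}
Let $L(X)=(\frac12\log X\log\log X)^{1/2}$.
If $p$ is popular on $[2,X]$, then $\log p\sim L(X)$ as $X\to\infty$.
Consequently, if $p\in[Y,2Y)$ is popular on $[2,e^v]$, then $v\in J$.
\end{lemma}

\begin{proof}
By~\cite{cep}, $\Psi(z,y)=z\exp(-(1+o(1))u\log u)$ as $u=\log z/\log y\to\infty$, uniformly for $y\geq(\log z)^2$.
Write $L=L(X)$ and $\log p=tL$.
Uniformly for $1/3\leq t\leq3$, we obtain
\[
F(X,p)=X\exp\big(-(t+1/t+o(1))L\big).
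\]
For $t>3$ we have $F(X,p)\leq Xe^{-3L}$.
For $t<1/3$ we have $F(X,p)\leq\Psi(X,e^{L/3})=Xe^{-(3+o(1))L}$.
Since there are primes with $t=1+o(1)$, a maximizer must have $t\to1$.

In the second statement $e^v\geq p\to\infty$.
Hence $\ell^2\sim\frac12v\log v$, which implies $v\sim\ell^2/\log\ell$.
\end{proof}

\begin{lemma}
\label{lem:lochull}
If $1/\log(1.8Y)\leq m\leq1/\log(1.2Y)$, then every maximizer of~\eqref{eq:convex} lies in $[Y,2Y)$.
The same holds for~\eqref{eq:logconvex} if $1.2Y/\ell\leq b\leq1.8Y/\ell$.
Moreover, if~\eqref{eq:logconvex} has a maximizer below $2Y$, then $b\ll Y$.
\end{lemma}

\begin{proof}
Let $f(t)=\li t-mt$ or $f(t)=b\log t-\li t$, respectively.
In both cases $f$ increases on $[2,t_0]$ and decreases afterwards, where $1.15Y\leq t_0\leq1.85Y$.
Furthermore, $f'(t)\gg\ell^{-2}$ on $[Y,1.1Y]$ and $-f'(t)\gg(\log t)^{-2}$ for $t\geq1.9Y$.
With $t^*=\max(t,Y)$, it follows that
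\[
f(t_0)-f(t)\gg t^*(\log t^*)^{-2},\qquad t\notin(Y,2Y).
\]
On the other hand, $\pi(t)-\li t\ll t^*(\log t^*)^{-3}$, and there is a prime within $Y/\ell^3$ of $t_0$.
This prime gives a larger value than every prime outside $(Y,2Y)$.

For the last statement, compare the maximizer $p$ with a prime $q\in(2p,4p)$.
This gives $b\log2\leq\pi(q)-\pi(p)\leq4p$.
\end{proof}

\section{Tangent primes}
\label{sec:tangent}

Fix an admissible $\kappa$ and put
\[
T=\lfloor Y^\kappa\rfloor,\qquad h=Y/T,\qquad K=\ell^{35}.
\]
Note that $h\geq Y^{2/3}$.
For $j=0,1,\ldots,T-1$, let
\[
x_j=Y+jh,\qquad I_j=[x_j,x_j+h),\qquad I_j^*=[x_j-2h,x_j+3h].
\]
The windows $I_j$ partition $[Y,2Y)$.
The intervals $I_j^*$ lie in $[Y/2,3Y]$ and have bounded overlap.
We measure the local irregularity of the primes by
\[
\omega_j=\sup_{t,t'\in I_j^*}\Big|\pi(t)-\pi(t')-\frac{t-t'}{\log x_j}\Big|,
\qquad
\lambda_j=\frac{\omega_j}h+\frac KT.
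\]
The next lemma is a maximal form of the classical mean square estimate for primes in short intervals~\cite{selberg,saffari}.

\begin{lemma}
\label{lem:osc}
For every $\eps>0$, we have $\sum_j\lambda_j^2\ll Y^\eps/T$.
\end{lemma}

\begin{proof}
For $p\in I_j^*$ we have $\log p/\log x_j=1+O(1/T)$.
The increment of $\psi-\vartheta$ over $I_j^*$ is $\ll\ell^2(hY^{-1/2}+1)\ll\ell^2h/T$.
Moreover, for $Y/2\leq t\leq3Y$ the explicit formula gives
\[
\psi(t)-t=-\sum_{|\gamma|\leq T^2}\frac{t^\rho}\rho+O(\ell^2h/T).
\]
Therefore, up to an error $O(\ell^2h/T)$, the quantity $\omega_j$ is at most the oscillation of the sum over zeros on $I_j^*$.

Fix $\delta>0$.
Divide the zeros according to the conditions $\sigma\leq\max(\beta,1/2)<\sigma+\delta$, where $\sigma\in\{1/2,1/2+\delta,\ldots\}\cap[1/2,\Theta]$.
Divide each class further into an initial block $|\gamma|\leq T$, for which we put $V=T$, and dyadic blocks $V<|\gamma|\leq2V$ with $V=T,2T,4T,\ldots$.
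There are $O(\ell)$ blocks, and a block contains $\ll V^{a+\delta}$ zeros, where $a=a(\sigma)$.
For $\sigma=1/2$ this uses the symmetry of the zeros.
Since each unit interval contains $O(\ell)$ of the ordinates, for any $|c_\rho|\leq1$ we have
\[
\int_{Y/2}^{3Y}\Big|\sum_{\rho}c_\rho t^\rho\Big|^2\dd t
\ll Y^{1+2\sigma+2\delta}\sum_{\rho,\rho'}\frac1{1+|\gamma-\gamma'|}
\ll Y^{1+2\sigma+4\delta}V^a,
\]
where the sums run over one block.
Let $S(t)=\sum_\rho t^\rho/\rho$ be the sum over that block.
It follows that
\[
\int_{Y/2}^{3Y}|S'|^2\ll Y^{2\sigma-1+4\delta}V^a,
\qquad
\int_{Y/2}^{3Y}|S|^2\ll Y^{2\sigma+1+4\delta}V^{a-2},
\]
where the second bound is for dyadic blocks only.

For an initial block, the squared oscillation of $S$ on $I_j^*$ is at most $5h\int_{I_j^*}|S'|^2$.
The sum over $j$ is therefore $\ll Y^{2\sigma+4\delta}T^{a-1}$.
For a dyadic block we use
\[
\sup_{I_j^*}|S|^2\leq\frac1{5h}\int_{I_j^*}|S|^2+2\int_{I_j^*}|SS'|.
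\]
By the Cauchy--Schwarz inequality, together with $V\geq T$ and $a\leq1$, the sum over $j$ is
\[
\ll Y^{2\sigma+4\delta}\big(TV^{a-2}+V^{a-1}\big)\ll Y^{2\sigma+4\delta}T^{a-1}.
\]
By (A2),
\[
Y^{2\sigma}T^{a-1}=\frac{h^2}T\,Y^{2\sigma-2}T^{2+a}\leq\frac{h^2}T.
\]
Adding the blocks by Minkowski's inequality gives $\sum_j\omega_j^2\ll\ell^4Y^{4\delta}h^2/T$.
Since $\delta$ is arbitrary and $\sum_j(K/T)^2=K^2/T$, the lemma follows.
\end{proof}

We say that $p\in[Y,2Y)$ is \emph{tangent from above with slope $m$} if
\begin{equation}
\label{eq:tangent}
\pi(q)-\pi(p)-m(q-p)\leq\frac KT|q-p|
\end{equation}
for all primes $q$ with $|q-p|\leq2h$.
It is \emph{tangent from below with slope $m$} if the same holds with the left side replaced by its negative.

\begin{lemma}
\label{lem:slope}
If $p\in I_j$ is tangent from either side with slope $m$, then
\[
\Big|m-\frac1{\log x_j}\Big|\leq\lambda_j.
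\]
\end{lemma}

\begin{proof}
Suppose that $p$ is tangent from above.
For every $q\in I_j^*$ with $|q-p|\leq2h$, the definition of $\omega_j$ and~\eqref{eq:tangent} give
\[
\Big(\frac1{\log x_j}-m\Big)(q-p)\leq\omega_j+\frac KT|q-p|.
\]
By Ingham's theorem, each of the intervals $[p+h,p+2h]$ and $[p-2h,p-h]$ contains a prime $q$.
These two choices yield the two required inequalities.
Tangency from below is treated in the same way.
\end{proof}

The following lemma turns a moving slope into many distinct tangent primes.

\begin{lemma}
\label{lem:lower}
Let $E\subset\mathbb{R}$ have Lebesgue measure $\mu$.
Let $m_0,\ldots,m_{T-1}$ be real functions on $E$ with $|m_j(v)-m_j(v')|\geq|v-v'|/K$.
Suppose that to each $v\in E$ there corresponds a prime $p(v)\in[Y,2Y)$ that is tangent with slope $m_j(v)$, where $j$ is determined by $p(v)\in I_j$.
Then $p(v)$ takes $\gg\mu^2Y^{\kappa-\eps}$ distinct values.
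\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slope}, the set $\{v\in E:p(v)\in I_j\}$ has diameter at most $2K\lambda_j$.
Let $R$ be the number of $j$ for which this set is nonempty.
The Cauchy--Schwarz inequality and Lemma~\ref{lem:osc} give
\[
\mu^2\leq4K^2R\sum_j\lambda_j^2\ll K^2RY^{\eps/2}/T.\qedhere
\]
\end{proof}

In the other direction, two tangent primes that are close together force $1/\log x_j$ to be close to a fraction with a small denominator.
Rational slopes were used in a related way in~\cite{mcnew18} for the primes on the edges of the hull, and in~\cite{kmps} for collinear prime points.

\begin{lemma}
\label{lem:upper}
The number of primes in $[Y,2Y)$ that are tangent from above, with any slope, is $\ll Y^{1-\kappa/2+\eps}$.
The same holds for tangency from below.
\end{lemma}

\begin{proof}
We treat tangency from above; the other case is symmetric.
Let $p<q$ be consecutive tangent primes in $I_j$, with slopes $m$ and $m'$, and put $d=q-p$.
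Applying~\eqref{eq:tangent} at $p$ and at $q$, we find
\[
m'-\frac KT\leq\frac{\pi(q)-\pi(p)}d\leq m+\frac KT.
\]
Since $\pi(q)-\pi(p)$ is an integer, Lemma~\ref{lem:slope} implies
\begin{equation}
\label{eq:dioph}
\Big\|\frac d{\log x_j}\Big\|\leq2d\lambda_j.
\end{equation}
Call the gap long if $d\lambda_j>T^{-1/2}$, and short otherwise.
The window $I_j$ contains at most $h\lambda_jT^{1/2}$ long gaps.
By Lemma~\ref{lem:osc} we have $\sum_j\lambda_j\ll Y^\eps$, so the total number of long gaps is $\ll Y^\eps hT^{1/2}$.

A short gap has $d\leq T^{1/2}$, because $\lambda_j\geq1/T$.
By~\eqref{eq:dioph}, it also satisfies $\|d/\log x_j\|\leq2T^{-1/2}$.
For fixed $d$, the numbers $d/\log x_j$ lie in $(0,d)$ and decrease in $j$ with steps $\gg d/(T\ell^2)$.
The last inequality therefore holds for at most
\[
(d+1)\cdot O\big(1+T^{1/2}\ell^2/d\big)\ll T^{1/2}\ell^2
\]
values of $j$.
Each window contains at most $h/d$ gaps of length $d$.
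Summing over $d$, we find that there are $\ll hT^{1/2}\ell^3$ short gaps.

The number of tangent primes exceeds the number of gaps by at most $T$.
Since $T\leq hT^{1/2}=YT^{-1/2}$, this proves the lemma.
\end{proof}

\section{Local expansion of the frequency function}
\label{sec:expansion}

Our aim is to show that popular primes are tangent, with a slope that moves with $\log X$.
We first replace $\Psi$ by a function that is smooth in its first argument.
The saddle point analysis below follows the method of Hildebrand and Tenenbaum~\cite{ht}, and the deformation of the contour is in the spirit of Saias~\cite{saias}.
Put
\[
W=\Big[\frac{\ell^2}{3\log\ell},\frac{3\ell^2}{\log\ell}\Big],
\qquad
\sigma_0=1-\frac{33\log\ell}\ell,
\qquad
U=\ell^{34}.
\]
For $y\in[Y/2,3Y]$, let $\zeta(s,y)=\prod_{p\leq y}(1-p^{-s})^{-1}$ and
\begin{equation}
\label{eq:G}
G_y(w)=\frac1{2\pi i}\int_{\sigma_0-iU}^{\sigma_0+iU}\zeta(s,y)e^{sw}\frac{\dd s}s.
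\end{equation}
The function $G_y$ is entire, and it is real for real $w$.
Any path in $\re s>0$ with the same end points may be used in~\eqref{eq:G}.

\begin{lemma}
\label{lem:perron}
Let $y\in[Y/2,3Y]$.
For $\sigma_0\leq\sigma\leq2$ and $U\leq|t|\leq Y^{11}$, we have $|\zeta(\sigma+it,y)|\leq\ell^{O(1)}$.
Furthermore, for $w\in W$,
\begin{equation}
\label{eq:perron}
\Psi(e^w,y)=G_y(w)+O(e^wY^{-10}).
\end{equation}
\end{lemma}

\begin{proof}
With $s=\sigma+it$, we have
\[
\log\zeta(s,y)=\sum_{2\leq n\leq y}\frac{\Lambda(n)}{n^s\log n}+O(1).
\]
Let $y_1=\exp(\ell/\log\ell)$.
For $n\leq y_1$ we have $n^{1-\sigma}\leq e^{33}$, so these terms contribute $O(\log\ell)$.

Let $\Theta'=(1+\Theta)/2$.
By (A1), $\zeta'/\zeta(s)\ll\log(|\operatorname{Im}s|+2)$ for $\re s\geq\Theta'$, away from $s=1$.
Applying Perron's formula at a height of order $z$ and moving the line of integration to $\re s=\Theta'$ gives the standard estimate
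\[
\sum_{n\leq z}\Lambda(n)n^{-it}=\frac{z^{1-it}}{1-it}+O\big(z^{\Theta'}\log^2(z(|t|+2))\big).
\]
For $y_1\leq z\leq y$ and $U\leq|t|\leq Y^{11}$, the right side is $O(z/U)$.
Since $y^{1-\sigma}\ll\ell^{33}$, partial summation shows that the terms with $y_1<n\leq y$ contribute $\ll\ell^{33}(\log\ell)/U\ll1$.
This proves the first statement.

Next apply Perron's formula to $\Psi(e^w,y)$, on the line $\re s=1+1/w$ and with height $Y^{11}$.
The error is $O(we^wY^{-11}+1)$.
Move the path to the line $\re s=\sigma_0$.
By the first statement, the horizontal segments contribute $\ll e^wY^{-11}\ell^{O(1)}$.
The vertical part with $|t|\geq U$ contributes $\ll e^{\sigma_0w}\ell^{O(1)}$, and $e^{\sigma_0w}\leq e^wY^{-11}$ for $w\in W$.
The remaining part is $G_y(w)$.
\end{proof}

For $v$ in the interval $J$ of~\eqref{eq:J}, define the slope function
\begin{equation}
\label{eq:m}
m(v,y)=\frac{G_y'(v-\log y)}{y\,G_y(v-2\log y)}.
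\end{equation}
Note that $[v-3\ell,v]\subset W$ for $v\in J$.

\begin{lemma}
\label{lem:saddle}
Let $y\in[Y/2,3Y]$ and $w\in W$.
\begin{enumerate}[(i)]
\item We have $G_y(w)>0$, $G_y'(w)\sim G_y(w)$ and $\Psi(e^w,y)=G_y(w)(1+O(Y^{-6}))$.
\item If $y'\in[Y/2,3Y]$, $|y'-y|\leq3h$ and $|w'-w|\leq12/T$, then for $k=0,1$,
\[
G_{y'}^{(k)}(w')=G_y^{(k)}(w)\big(1+O(\ell^{34}/T)\big).
\]
\item For $v\in J$, we have $m(v,y)\asymp1/\ell$ and
\[
\frac{\partial m(v,y)}{\partial v}\leq-\ell^{-3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin by locating the saddle point.
For $k=1,2,3$, let
\[
\Phi_k(\sigma)=(-1)^k\frac{\partial^k}{\partial\sigma^k}\log\zeta(\sigma,y)
=\sum_{p\leq y}\sum_{\nu\geq1}\nu^{k-1}(\log p)^kp^{-\nu\sigma}.
\]
Suppose that $\sigma=1-\xi/\log y$, with $\frac12\log\ell\leq\xi\leq2\log\ell$.
The terms with $\nu\geq2$ or $p\leq\sqrt y$ contribute $O(e^{\xi/2}\ell^k)$.
The prime number theorem then gives
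\begin{equation}
\label{eq:Phi}
\Phi_k(\sigma)\sim(\log y)^k\int_{1/2}^1\eta^{k-1}e^{\xi\eta}\dd\eta\sim(\log y)^k\frac{e^\xi}\xi.
\end{equation}
Put $u=w/\log y$, so that $u\asymp\ell/\log\ell$.
Since $\Phi_1$ is decreasing, \eqref{eq:Phi} shows that $\Phi_1(\alpha)=w$ has a unique solution $\alpha=1-\xi/\log y$, and that
\begin{equation}
\label{eq:xi}
e^\xi/\xi\sim u,\qquad\xi\sim\log\ell,\qquad e^\xi\asymp\ell,\qquad\xi u\leq(3+o(1))\ell.
\end{equation}
In particular, $\sigma_0<\alpha<1$ and $\alpha\to1$.
Let $\Delta=\Phi_2(\alpha)^{1/2}$.
Then $\Delta\sim\sqrt u\log y$ and $\Phi_3(\alpha)/\Delta^3\to0$.

Next we estimate
\[
\varphi(t)=e^{itw}\frac{\zeta(\alpha+it,y)}{\zeta(\alpha,y)}.
\]
Taylor's formula gives $\log\varphi(t)=-\Delta^2t^2/2+O(\Phi_3(\alpha)|t|^3)$.
Hence $\varphi(\tau/\Delta)\to e^{-\tau^2/2}$ for each fixed $\tau$.
Moreover,
\begin{equation}
\label{eq:cos}
|\varphi(t)|\leq\exp\Big(-\sum_{p\leq y}p^{-\alpha}\big(1-\cos(t\log p)\big)\Big).
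\end{equation}
For $|t|\leq1/\log y$, this implies $|\varphi(t)|\leq e^{-c\Delta^2t^2}$ with an absolute constant $c>0$.

For $1/\log y\leq|t|\leq U$, we retain only the primes in $(y^{1-1/\xi},y]$.
They satisfy $p^{-\alpha}\geq e^{\xi-1}/p$.
By the prime number theorem with its classical error term, the sum in~\eqref{eq:cos} is at least
\[
e^{\xi-1}\Big(\int_{1-1/\xi}^1\big(1-\cos(\eta t\log y)\big)\dd\eta+O(1/\ell)\Big).
\]
The integral is at least $\xi^{-1}(1-|\sin\theta|/|\theta|)$, where $\theta=t\log y/(2\xi)$.
It is therefore $\gg\xi^{-3}$, and so $|\varphi(t)|\leq e^{-\sqrt\ell}$ in this range.
The same primes show that $\log\zeta(\alpha,y)\gg e^\xi/\xi\gg\ell/\log\ell$.

Now integrate in~\eqref{eq:G} along the broken line $\Gamma$ through $\sigma_0-iU$, $\alpha-iU$, $\alpha+iU$ and $\sigma_0+iU$.
Let $\Gamma_0$ be its part with $|\operatorname{Im}s|\leq1/\log y$, and put
\[
H(s)=\frac{\zeta(s,y)e^{sw}}{2\pi i\,s},
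\qquad
D=\frac{\zeta(\alpha,y)e^{\alpha w}}{\Delta\sqrt{2\pi}}.
\]
On $\Gamma_0$ we write $s=\alpha+i\tau/\Delta$.
Then $|\tau|\leq\Delta/\log y$, where $\Delta/\log y\to\infty$, and
\begin{equation}
\label{eq:major}
\frac{H(s)\dd s}D=\frac{\varphi(\tau/\Delta)}{s\sqrt{2\pi}}\dd\tau.
\end{equation}
The density on the right converges pointwise to the standard normal density, and it is dominated by a multiple of $e^{-c\tau^2}$.
On the rest of $\Gamma$ we have $|\zeta(s,y)e^{sw}|\leq\zeta(\alpha,y)e^{\alpha w-\sqrt\ell}$.
For the horizontal segments this follows from Lemma~\ref{lem:perron} and the lower bound for $\zeta(\alpha,y)$.
Thus
\begin{equation}
\label{eq:minor}
\int_{\Gamma\setminus\Gamma_0}|H(s)|\,|\mathrm{d}s|\leq D\,\ell^{O(1)}e^{-\sqrt\ell}.
\end{equation}

Since $|s|\ll U$ on $\Gamma$, dominated convergence in~\eqref{eq:major}, together with~\eqref{eq:minor}, gives
\begin{equation}
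\label{eq:GD}
G_y(w)\sim D,\qquad G_y'(w)\sim D,\qquad\int_\Gamma(1+|s|)|H(s)|\,|\mathrm{d}s|\ll D.
\end{equation}
We have $e^{\alpha w}=e^{w-\xi u}$, so~\eqref{eq:xi} implies $D\geq e^wY^{-4}$.
Together with~\eqref{eq:perron}, this proves (i).

For (ii), compute $G_{y'}^{(k)}(w')$ on the same path $\Gamma$.
On this path,
\[
\frac{\zeta(s,y')}{\zeta(s,y)}=\exp\big(O(hY^{-\sigma_0})\big)=1+O(\ell^{33}/T),
\qquad
e^{s(w'-w)}=1+O(\ell^{34}/T).
\]
The statement now follows from~\eqref{eq:GD}.

For (iii), take $w=v-2\log y$ and $g(s)=sy^s$.
Then $m(v,y)=B/(yA)$, where
\[
A=\int_\Gamma H(s)\dd s,\qquad B=\int_\Gamma g(s)H(s)\dd s.
\]
We have $|g(s)|\ll Uy^\alpha$ on $\Gamma$ and $|g(s)|\ll y^\alpha$ on $\Gamma_0$.
For fixed $\tau$ we have $g(s)\sim y^\alpha$, because $\log y/\Delta\to0$.
Hence $B\sim Dy^\alpha$, and
\[
m(v,y)\sim y^{\alpha-1}=e^{-\xi}\asymp1/\ell.
\]
The end points of the path do not depend on $v$, so differentiation with respect to $v$ multiplies each integrand by $s$.
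After symmetrization,
\begin{equation}
\label{eq:wronskian}
B'A-BA'=\frac12\int_\Gamma\int_\Gamma(s-s')\big(g(s)-g(s')\big)H(s)H(s')\dd s\dd s'.
\end{equation}
On $\Gamma_0$, the derivative $g'(s)=y^s(1+s\log y)$ is $O(y^\alpha\log y)$, and it is asymptotic to $y^\alpha\log y$ when $\tau$ is bounded.
Therefore, on $\Gamma_0\times\Gamma_0$,
\[
\frac{\Delta^2}{y^\alpha\log y}\,(s-s')\big(g(s)-g(s')\big)\to-(\tau-\tau')^2
\]
pointwise, and the left side is $O((\tau-\tau')^2)$.
By~\eqref{eq:minor} and~\eqref{eq:GD}, the rest of the double integral is at most $D^2y^\alpha\ell^{O(1)}e^{-\sqrt\ell}$, which is negligible.
The difference of two independent standard normal variables has second moment $2$.
Dominated convergence in~\eqref{eq:wronskian} thus gives
\[
B'A-BA'\sim-D^2\,\frac{y^\alpha\log y}{\Delta^2}.
\]
We conclude that
\[
-\frac{\partial m(v,y)}{\partial v}\sim\frac{e^{-\xi}\log y}{\Delta^2}\asymp\frac1{u\ell^2}\asymp\frac{\log\ell}{\ell^3},
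\]
which proves (iii).
\end{proof}

We can now compare the frequencies of two nearby primes.
As in~\cite{mcnew17}, we split their difference into a gain from the additional primes and a loss from the shorter range.

\begin{lemma}
\label{lem:expansion}
Let $v\in J$, $X=e^v$ and $A_j=G_{x_j}(v-2\log x_j)$.
For all primes $p,q\in I_j^*$,
\begin{equation}
\label{eq:expansion}
\frac{F(X,q)-F(X,p)}{A_j}=\pi(q)-\pi(p)-m(v,x_j)(q-p)+O\Big(\frac{\ell^{34}}T|q-p|\Big).
\end{equation}
In particular, if $p\in I_j$ is popular on $[2,X]$, then $p$ is tangent from above with slope $m(v,x_j)$.
\end{lemma}

\begin{proof}
By antisymmetry we may assume that $p<q$.
Sorting the integers counted by $\Psi(X/q,q)-\Psi(X/q,p)$ by their largest prime factor, we obtain
\begin{equation}
\label{eq:buchstab}
F(X,q)-F(X,p)=\sum_{p<r\leq q}\Psi\Big(\frac X{qr},r\Big)-\Big[\Psi\Big(\frac Xp,p\Big)-\Psi\Big(\frac Xq,p\Big)\Big].
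\end{equation}
For each $r$ in the sum, $|r-x_j|\leq3h$ and $|\log(qr)-2\log x_j|\leq12/T$.
By parts (i) and (ii) of Lemma~\ref{lem:saddle}, each term equals $A_j(1+O(\ell^{34}/T))$.
The number of terms is $\pi(q)-\pi(p)\leq q-p$.

Write $m=m(v,x_j)$, so that $G_{x_j}'(v-\log x_j)=x_jmA_j$ by~\eqref{eq:m}.
The same two parts of Lemma~\ref{lem:saddle} show that $G_p(w')\ll YA_j$ and
\[
G_p'(w')=x_jmA_j\big(1+O(\ell^{34}/T)\big),
\qquad
v-\log q\leq w'\leq v-\log p.
\]
The expression in square brackets in~\eqref{eq:buchstab} therefore equals
\[
G_p(v-\log p)-G_p(v-\log q)+O(Y^{-5}A_j)
=x_jmA_j\log\frac qp\,\big(1+O(\ell^{34}/T)\big)+O(Y^{-5}A_j).
\]
Since $x_j\log(q/p)=(q-p)(1+O(1/T))$, $m\ll1$ and $q-p\geq1$, this proves~\eqref{eq:expansion}.

If $p\in I_j$ is popular on $[2,X]$, then the left side of~\eqref{eq:expansion} is nonpositive for every $q\in I_j^*$.
As $K=\ell^{35}$, we obtain~\eqref{eq:tangent} for large $Y$.
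\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

It remains to apply the counting bounds of Section~\ref{sec:tangent} to the three families.

\begin{proof}[Proof of Theorem~\ref{thm:popular}]
Let $p\in[Y,2Y)$ be popular on $[2,e^v]$.
Then $v\in J$ by Lemma~\ref{lem:locpop}, and $p$ is tangent from above by Lemma~\ref{lem:expansion}.
According to Lemma~\ref{lem:upper}, there are $\ll Y^{1-\kappa/2+\eps}$ such primes.
Summation over dyadic intervals gives the upper bound.

For the lower bound, fix a small $\eps>0$.
For large $x$, choose $v_0$ with $L(e^{v_0})=(1-\eps)\log x$.
For $v\in[v_0,v_0+1]$, select a prime $p(v)$ that is popular on $[2,e^v]$, depending only on $\lfloor e^v\rfloor$.
By Lemma~\ref{lem:locpop}, all these primes lie in $[x^{1-2\eps},x]$.
This range is covered by $O(\log x)$ intervals $[Y,2Y)$ with $x^{1-2\eps}\leq Y\leq x$.
For one of them, the set
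\[
E=\{v\in[v_0,v_0+1]:p(v)\in[Y,2Y)\}
\]
has measure $\mu\gg1/\log x$.
Moreover, $E\subset J$ by Lemma~\ref{lem:locpop}.

Put $m_j(v)=m(v,x_j)$.
Part (iii) of Lemma~\ref{lem:saddle} gives $|m_j(v)-m_j(v')|\geq\ell^{-3}|v-v'|$ on the interval $J$.
By Lemma~\ref{lem:expansion}, the prime $p(v)$ is tangent with slope $m_j(v)$ whenever it lies in $I_j$.
Lemma~\ref{lem:lower} now yields
\[
\mathcal{P}(x)\gg\mu^2Y^{\kappa-\eps}\gg x^{(1-2\eps)(\kappa-\eps)}(\log x)^{-2}.
\]
Since $\eps$ is arbitrary, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
A maximizer $p\in[Y,2Y)$ of~\eqref{eq:convex} is tangent from above with slope $m$.
If $p\in I_j$ maximizes~\eqref{eq:logconvex}, then $b\ll Y$ by Lemma~\ref{lem:lochull}.
For $|q-p|\leq2h$, it follows that
\[
\pi(q)-\pi(p)\geq b\log\frac qp=\frac b{x_j}(q-p)+O\Big(\frac{|q-p|}T\Big).
\]
Hence $p$ is tangent from below with slope $b/x_j$.
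Part (ii) follows from Lemma~\ref{lem:upper} by summation over dyadic intervals.

For part (i), take $Y=x$.
For convex primes, let $E=[1/\log(1.8Y),1/\log(1.2Y)]$ and $m_j(v)=v$, and let $p(v)$ be the largest maximizer of~\eqref{eq:convex} with $m=v$.
For log-convex primes, let $E=[1.2/\ell,1.8/\ell]$ and $m_j(v)=vY/x_j$, and let $p(v)$ be the largest maximizer of~\eqref{eq:logconvex} with $b=vY$.
In both cases $p(v)$ gives a vertex, and it lies in $[Y,2Y)$ by Lemma~\ref{lem:lochull}.
Furthermore, $m_j'\geq1/2$ and $E$ has measure $\gg\ell^{-2}$.
Lemma~\ref{lem:lower} shows that $p(v)$ takes $\gg Y^{\kappa-\eps}$ values.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cep}
E.~R.~Canfield, P.~Erd\H{o}s and C.~Pomerance,
On a problem of Oppenheim concerning ``factorisatio numerorum'',
\emph{J. Number Theory} 17 (1983), 1--28.

\bibitem{dekoninck}
J.-M.~De Koninck,
On the largest prime divisors of an integer,
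in \emph{Extreme Value Theory and Applications}, Kluwer, 1994, 447--462.

\bibitem{groeneboom}
P.~Groeneboom,
Estimating a monotone density,
in \emph{Proceedings of the Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer}, Vol.~II, Wadsworth, 1985, 539--555.

\bibitem{ht}
A.~Hildebrand and G.~Tenenbaum,
On integers free of large prime factors,
\emph{Trans. Amer. Math. Soc.} 296 (1986), 265--290.

\bibitem{ingham}
A.~E.~Ingham,
On the difference between consecutive primes,
\emph{Quart. J. Math. Oxford} 8 (1937), 255--266.

\bibitem{ivic}
A.~Ivi\'c,
\emph{The Riemann Zeta-Function}, Wiley, 1985.

\bibitem{kimpollard}
J.~Kim and D.~Pollard,
Cube root asymptotics,
\emph{Ann. Statist.} 18 (1990), 191--219.

\bibitem{kmps}
S.~D.~Kominers, R.~Mrazovi\'c, C.~Pomerance and P.~Sol\'e,
Lines in the prime number graph, arXiv:2605.22752, 2026.

\bibitem{liu}
B.~Liu,
Improved zero-free half-planes for the quasi-Riemann hypothesis, arXiv:2610.12234, 2026.

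\bibitem{mcnew17}
N.~McNew,
The most frequent values of the largest prime divisor function,
\emph{Exp. Math.} 26 (2017), 210--224.

\bibitem{mcnew18}
N.~McNew,
The convex hull of the prime number graph,
in \emph{Irregularities in the Distribution of Prime Numbers}, Springer, 2018, 125--141.

\bibitem{mv}
H.~L.~Montgomery and R.~C.~Vaughan,
\emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{openai}
OpenAI,
The quasi-Riemann hypothesis: a zero-free half-plane $\re s>7/8$,
preprint, 30 September 2026, \texttt{github.com/openai/math}.

\bibitem{pomerance}
C.~Pomerance,
The prime number graph,
\emph{Math. Comp.} 33 (1979), 399--408.

\bibitem{saffari}
B.~Saffari and R.~C.~Vaughan,
On the fractional parts of $x/n$ and related sequences. II,
\emph{Ann. Inst. Fourier} 27 (1977), no.~2, 1--30.

\bibitem{saias}
\'E.~Saias,
Sur le nombre des entiers sans grand facteur premier,
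\emph{J. Number Theory} 32 (1989), 78--99.

\bibitem{selberg}
A.~Selberg,
On the normal density of primes in small intervals, and the difference between consecutive primes,
\emph{Arch. Math. Naturvid.} 47 (1943), 87--105.

\bibitem{tutaj}
E.~Tutaj,
Prime numbers with a certain extremal type property,
\emph{Ann. Univ. Paedagog. Crac. Stud. Math.} 17 (2018), 127--151.

\end{thebibliography}

\end{document}
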